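\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cons}[Thm]{Construction}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\pp}{{\bar{\mathfrak p}}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cA}{\mathcal A}
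\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\Mbar}{\overline M}

\title{The image of inertia on the full adelic Tate module\\ of a Drinfeld module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $\varphi$ be a Drinfeld module of finite residual characteristic over a local field. Mornev and Pink determined, up to finite index, the image of inertia on a quotient of the adelic Tate module from which the formal torsion has been removed. We determine, up to finite index, the image of inertia and of every ramification group on the adelic Tate module itself. There is no condition on the rank, the reduction, the endomorphisms or the characteristic of~$\varphi$.

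The image is open in the group of all automorphisms that act on the quotient as found by Mornev and Pink and that respect the linear relations between certain explicit periods. It follows that their rank criterion for openness is also necessary and sufficient for the full Kummer group.
\end{abstract}

\tableofcontents

\section{Introduction}

The torsion of a Drinfeld module over a local field can be ramified for two reasons. One is bad reduction, which produces a unipotent action of inertia at all primes. The other is the formal module at the residual characteristic, whose division points generate deeply ramified extensions. For a Tate elliptic curve these correspond to the roots of the period and to the $p$-power roots of unity. Mornev and Pink \cite{MP}, following Mornev \cite{Mo}, described the first phenomenon after dividing out the second. In this article we describe the two together.

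\medskip
Let $\varphi$ be a Drinfeld $A$-module of finite residual characteristic $\pp$ over a local field $K$ with residue field~$k$. After a finite extension of $K$ it is the analytic quotient of a Drinfeld module $\psi$ with good reduction $\bar\varphi$ by a lattice $M\subset K$. Let $T$ be the Tate module of the formal module of~$\psi$. Then
$$T\ \subset\ T_\ad(\psi)\ \subset\ T_\ad(\varphi),$$
and the modified Tate module of \cite{MP} is $T^\circ_\ad(\varphi)=T_\ad(\varphi)/T$. Mornev and Pink attach to $M$ a free module $\Mbar$ over $R=k[\tau]$. Their main theorem says that the image $N$ of the inertia group $I_K$ on $T^\circ_\ad(\varphi)$ is open in $\Hom_R(\Mbar,T^\circ_\ad(\psi))$. The submodule $T$ is non-zero in generic characteristic, and also in special characteristic when the height jumps under reduction. In these cases $N$ is a quotient of the image $G$ of $I_K$ on $T_\ad(\varphi)$ by an infinite group. Our goal is to determine~$G$.

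\medskip
Let $C$ be the completion of an algebraic closure of~$K$, let $\bar k$ be its residue field, and put $\cP=K^\perf/\cO_{K^\perf}$. The skew field $\cD=\bar k((\tau))$ acts on the maximal ideal~$\mm_C$. If we divide a point repeatedly with $\psi$, multiply back with $\bar\varphi$, and pass to the limit, we obtain a \emph{period map}
\begin{equation}
\Lambda\colon\ T_\pp(\varphi)\ \longrightarrow\ (\cD\otimes_R\cP)\oplus\mm_C
\end{equation}
(see Construction~\ref{period}). Its first component is the map by which Mornev and Pink define~$\Mbar$. Its second component embeds $V=T\otimes_AF$ in~$\mm_C$, where $F$ is the quotient field of~$A$. Put $E=\{e\in\cD\mid eV\subset V\}$. This is a finite dimensional division algebra over a local field, and it consists of quasi-endomorphisms of the formal group underlying~$\psi$. Let $W\supset V$ be the $E$-vector space spanned by the image of~$\Lambda$. None of these objects is defined in terms of the Galois action.

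Our main result states that $G$ is open in the group of all automorphisms of $T_\ad(\varphi)$ that act on $T^\circ_\ad(\varphi)$ through $N$ and induce an $E$-linear automorphism of~$W$. More precisely, there is an exact sequence
\begin{equation}\label{mainintro}
1\longrightarrow U\longrightarrow G\longrightarrow\Aut_E(V)\times N
\end{equation}
in which the last map has open image and $U$ is open in $\Hom_E(W/V,V)$. The image of any ramification group is open in the inverse image of the corresponding subgroup of~$N$ (see Theorem~\ref{main}).

In particular this determines the full Kummer group $\Delta\subset\Hom_A(M,T_\ad(\psi))$ up to finite index. We find that
\begin{equation}
\Delta\ \text{is open in}\ \Hom_A(M,T_\ad(\psi))\quad\Longleftrightarrow\quad\rank_R\Mbar=\rank_AM
\end{equation}
(see Corollary~\ref{criterion}). When the ranks differ, the size of $\Delta$ is not determined by~$\Mbar$: it depends on $M$ itself, and not only on $M$ modulo~$\cO_K$ (see Example~\ref{example}).

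\medskip
The proof has two halves, which both rest on Sections \ref{secperiod}--\ref{secshtuka} and are otherwise independent. The Kummer-theoretic half says that no non-zero element of $W$ is fixed by inertia (Theorem~\ref{noinv}). We prove this by comparing two rates at which degrees of inseparability grow in a division tower.

The other half says that inertia has open image in $\Aut_E(V)$ (Sections \ref{secgeneric}--\ref{secopen}). For one-dimensional formal groups over $p$-adic fields this is a theorem of Serre and Sen \cite{Se,Sen}. For formal groups in characteristic $p$ there are related results of Igusa, Gross, Chai and Phillips \cite{Ig,Gr,Ch,Ph}, and Strauch \cite{St} treats universal formal modules. We know of no published statement that covers our situation, so we include a proof.

\medskip
Several ideas come from elsewhere. The limit defining $\Lambda$ extends the rigidity of the universal cover of a $p$-divisible group (see \cite{SW}) to non-integral points. The orbit count in Proposition~\ref{orbits} is modelled on \cite{Se}. Proposition~\ref{sub} is an analog of theorems of de Jong \cite{dJ} and Tsuzuki \cite{Ts}, and its use for monodromy groups is inspired by D'Addezio \cite{DA}. In generic characteristic the Tate theorem contained in Proposition~\ref{endo} goes back to Anderson \cite{An}. Section~\ref{secgeneric} follows the strategy of Pink's global theorem \cite{P1}. The global counterpart of our Kummer theory is \cite{P3}. There the relations come from endomorphisms of~$\psi$, whereas here they come from $R$ and from~$E$.

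\section{The setup}

Let $K$ be a local field of characteristic $p$ with finite residue field $k\subset\cO_K$ and uniformizer~$\pi$. Let $C\supset\bar k$ be as above, with the valuation $v$ normalized by $v(\pi)=1$. We write $\Gamma_K\supset I_K\supset I_K^\nu$ for the absolute Galois group, the inertia group and the upper ramification groups, and $\tau$ for the $p$-th power map. The letter $L$ denotes a finite extension of $\bar k((\pi))$ in~$C$, which we enlarge when convenient. Its valuation ring is $\cO=\bar k[[\varpi]]$, and its absolute Galois group is an open subgroup $I\subset I_K$.

Let $\varphi,\psi,\bar\varphi,M$ be as in the introduction, where $M=0$ is allowed. Let $\Tor\subset\mm_C$ be the group of $\psi$-torsion points in~$\mm_C$, and put $T=\Hom_A(F/A,\Tor)\subset T_\pp(\psi)$.

By \cite[\S9]{MP} there is a series in $\cO_K[[\tau^{-1}]]$, congruent to $1$ modulo~$\pi$, that induces an isomorphism of $A$-modules
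$$\chi\colon\ (C/\mm_C,\bar\varphi)\ \longrightarrow\ (C/\mm_C,\psi).$$
It maps the image of $K^\perf$ onto itself and induces a bijection of~$\cP$. The module $\Mbar$ is the left $R$-submodule of $\cP$ generated by $\chi^{-1}(M)$. It is free of finite rank. Inertia acts trivially on $T^\circ_\ad(\psi)=T_\ad(\psi)/T$, which carries a natural action of~$R$. It acts on $T^\circ_\ad(\varphi)$ through a group $N\subset\Hom_A(M,T^\circ_\ad(\psi))$ of unipotent automorphisms. Let $N^\nu\subset N$ be the image of~$I_K^\nu$.

\begin{Thm}[Mornev--Pink {\cite[\S12]{MP}}]\label{MP}
The group $N$ is open in $\Hom_R(\Mbar,T^\circ_\ad(\psi))$. It is open in $\Hom_A(M,T^\circ_\ad(\psi))$ if and only if $\rank_R\Mbar=\rank_AM$. We have $N^\nu=0$ for $\nu\gg0$.
\end{Thm}

We also need the following theorem, in which a tilde denotes the universal covering.

\begin{Thm}[Pink {\cite[Main Theorem 0.2 and \S\S1,\,3]{P2}}]\label{Pink}
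Let $\bG_i$ be finitely many absolutely simple adjoint groups over local fields~$F_i$, and let $\Sigma\subset\prod\bG_i(F_i)$ be a compact subgroup that is Zariski dense in each factor. Then there are absolutely simple adjoint groups $\bH_j$ over local fields~$E_j$, a surjection $i\mapsto j(i)$, closed embeddings $E_{j(i)}\subset F_i$, and isogenies $\bH_{j(i)}\times F_i\to\bG_i$ with non-zero derivative, such that:
\begin{enumerate}
\item[(a)] $\Sigma$ lies in the image of $\prod\bH_j(E_j)$.
\item[(b)] The closed subgroup of $\prod\tilde\bG_i(F_i)$ generated by the canonical lifts of the commutators of $\Sigma$ is the image of an open subgroup of $\prod\tilde\bH_j(E_j)$.
\end{enumerate}
If $\bG_i$ has type $\mathrm A$, the $i$-th isogeny is an isomorphism.
\end{Thm}

\section{The period map}\label{secperiod}

Fix $z\in A$ that generates a positive power of~$\pp$, and put $f=\psi_z$ and $\bar f=\bar\varphi_z$. Let $\tau^g$ and $\tau^h$ be the lowest powers of $\tau$ in $f$ and in~$\bar f$. Then $h>0$, and $g=0$ exactly in generic characteristic. The group $T/zT$ has order $p^{h-g}$, and $f^n$ is a separable polynomial in~$X^{p^{gn}}$. The homomorphism $\bar\varphi$ extends continuously to an embedding $F_\pp\subset\cD$. The action of $\cD$ on $\mm_C$ commutes with~$I_K$, and $\bar f$ multiplies valuations on $\mm_C$ by~$p^h$.

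A \emph{tower} is a sequence $x=(x_n)_{n\ge0}$ in $C$ with $f(x_{n+1})=x_n$.

\begin{Lem}\label{flat}
For every tower $x$ the limits $x_n^\flat=\lim_{j\to\infty}\bar f^j(x_{n+j})$ exist. Moreover:
\begin{enumerate}
\item[(a)] The map $x\mapsto x^\flat$ is additive and Galois equivariant and carries $\psi_a$ to~$\bar\varphi_a$. We have $\bar f(x^\flat_{n+1})=x^\flat_n$.
\item[(b)] We have $v(x^\flat_n-x_n)\ge\frac12$ for $n\gg0$. If $x_0\in\cO_C$, then $x_n^\flat\equiv x_n\bmod\pi$ for all~$n$.
\item[(c)] We have $\chi([x_0^\flat])=[x_0]$.
\item[(d)] A tower in $\mm_C$ with $x_0^\flat=0$ is zero.
\end{enumerate}
\end{Lem}

\begin{proof}
The highest coefficient of $f$ is a unit. Hence $\liminf v(x_n)\ge0$, and all $x_n$ are integral if $x_0$ is. For fixed $a$ the element $(\bar\varphi_a-\psi_a)(x_n)$ therefore has valuation $\ge\frac12$ for $n\gg0$, and $\ge1$ for all $n$ in the integral case. The successive differences in our limit are $\bar f^j((\bar f-f)(x_{n+j+1}))$. This gives the convergence, (a) and~(b).

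The map $\chi$ fixes all classes of valuation $>-1$. So $\chi([x^\flat_n])=[x_n]$ for $n\gg0$, and (c) follows by $A$-linearity. In (d) all $x^\flat_n$ vanish, because $\bar f$ is injective on~$\mm_C$. Thus $v(x_n)\ge1$ for all~$n$. On such elements $f$ raises the valuation by at least~$1$, so $x=0$.
\end{proof}

\begin{Cons}\label{period}
Let $X$ be the $A$-module of towers with $x_0\in M$. It is an extension of $M$ by $T_\pp(\psi)$. Since $X/z^nX\cong f^{-n}(M)/M\cong\varphi[z^n]$, its $z$-adic completion is $T_\pp(\varphi)$.

Identify $\cP$ with the $k$-span of the negative powers of $\pi$ in~$K^\perf$. This gives a decomposition of $R$-modules $K^\perf+\mm_C=\cP\oplus k\oplus\mm_C$. For $x\in X$ we can use Lemma~\ref{flat}(c) to write
$$x_0^\flat=\xi(x)+\alpha(x)+\lambda(x)$$
accordingly, and then $\xi(x)=\chi^{-1}([x_0])$. We put
$$\Lambda(x)=\bigl(1\otimes\xi(x),\ \lambda(x)\bigr)\ \in\ (\cD\otimes_R\cP)\oplus\mm_C.$$
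This map is $A$-linear and $I_K$-equivariant, with $I_K$ acting trivially on the first summand. On $z^nT_\pp(\psi)$ we have $\xi=0$ and $v(\lambda)\ge p^{hn}$, so it is $A_\pp$-linear on $T_\pp(\psi)$. As $M$ is projective, it extends uniquely to an $A_\pp$-linear equivariant map on $T_\pp(\varphi)$.
\end{Cons}

Another choice of $\pi$ changes $\Lambda$ by an equivariant $\cD$-linear automorphism of the target. For any tower $y$ in $\mm_C$ we also write $\lambda(y)=y_0^\flat$.

By Lemma~\ref{flat}(d) the map $\lambda$ is injective on~$T$, and we use it to identify $V=T[z^{-1}]$ with an $F_\pp$-subspace of~$\mm_C$. As $v$ is bounded on the compact set $T\setminus zT$, the sets $\{x\in V\mid v(x)\ge\rho\}$ for $\rho>0$ are compact open subgroups of~$V$. The map $z^{-n}x\mapsto x_n$ identifies $V/T$ with $\Tor$. We denote it by $x\mapsto[x]$, and we have $[x]\equiv x\bmod\pi$. It follows that $\Tor$ has only finitely many elements of valuation $\ge\rho$, and that
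\begin{equation}\label{val}
v(x_n)=p^{-hn}\,v(\lambda(x))\qquad\text{for $0\ne x\in T$ and $n\gg0$.}
\end{equation}
If $T=0$, Theorem~\ref{MP} already describes the full image of inertia. \emph{So from now on we assume that $T\ne0$, that is, $h>g$.}

\begin{Def}
We put $E=\{e\in\cD\mid eV\subset V\}$. We let $W_\psi\subset W$ be the left $E$-modules generated by $\Lambda(T_\pp(\psi))$ and by $\Lambda(T_\pp(\varphi))$.
\end{Def}

\section{Orbits in the formal Tate module}

\begin{Prop}\label{orbits}
For every $L$ and every $\nu\ge0$, the $I^\nu$-orbit of any non-zero $x\in T$ is open.
\end{Prop}

\begin{proof}
In this proof we normalize $v$ on~$L$, and we put $d=h-g$ and $a=v(\lambda(x))$. Let $o_n$ be the size of the orbit of $x_n$ under a closed subgroup of~$I$. Then $o_{n+1}/o_n$ is an integer $\le p^d$. If $o_np^{-dn}$ is bounded away from zero, this integer equals $p^d$ for all large~$n$, and so the orbit of $x$ is open.

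For large $n$ the element $y=x_n^{p^{gn}}$ is separable over $L$ of valuation $ap^{-dn}$, by~\eqref{val}. It therefore has at least $p^{dn}/a$ conjugates. This settles the case $\nu=0$. Say that $o_{n+1}/o_n=p^d$ for $n\ge n_0$ in this case.

Let $\varpi_n$ be a uniformizer of $L(y)$, and let $\mu(\rho)$ be the number of its conjugates $\varpi_n'$ with $v(\varpi_n'-\varpi_n)\ge\rho$. By Herbrand's theorem for separable extensions \cite[Appendice]{De}, the $I^\nu$-orbit of~$\varpi_n$, and hence that of~$x_n$, has $\mu(\rho)$ elements, where $\int_0^\rho\mu=\nu+1$.

Since $[L(y):L]\le p^{dn}$, the normalized valuation of $y$ in $L(y)$ is at most~$a$. So $\varpi_n$ is a root of a monic polynomial $P(y,X)\in\bar k[[y]][X]$ of degree $\le a$. For $0\le j\le n-n_0$ there are $p^{dj}$ embeddings $\sigma$ of $L(y)$ over $L$ with $f^j(\sigma x_n-x_n)=0$. The zeros of $f^j$ in $\mm_C$ have valuation $\ge p^{-hj}$, because $f^j\equiv\bar f^j\bmod\pi$. Thus these embeddings satisfy $v(\sigma y-y)\ge p^{-dj}$, and hence $v(P(y,\sigma\varpi_n))\ge p^{-dj}$. Each such $\sigma\varpi_n$ therefore differs from some root of $P(y,X)$ by an element of valuation at least $\rho_j=p^{-dj}/a$. By the pigeonhole principle and transitivity we get $\mu(\rho_j)\ge p^{dj}/a$.

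Each interval $[\rho_{j+1},\rho_j]$ thus contributes at least $1/(2a^2)$ to the integral. Hence $\rho\le\rho_j$ for $j=n-n_0-\lceil2a^2(\nu+1)\rceil$, and $\mu(\rho)p^{-dn}$ is bounded away from zero.
\end{proof}

Let $\Gamma$ be the image of $I$ in $\Aut(T)$, and let $E'$ be the ring of continuous additive endomorphisms of $V$ that commute with~$\Gamma$.

\begin{Prop}\label{algebra}
The ring $E'$ is a division algebra of finite dimension over its center~$Z$, which is a local field. The closed subring $\cA$ generated by $\Gamma$ is open in $\End_{E'}(V)$.
\end{Prop}

\begin{proof}
By Proposition~\ref{orbits} every non-zero $\Gamma$-stable subgroup of $V$ is open. So $V$ is a faithful simple module over the finite dimensional algebra $\Fp((z))\cdot\cA$. Hence $\cA$ is a prime ring with a polynomial identity. In such a ring every non-zero ideal contains a non-zero central element \cite{Ro}. The ideal $\cA\cap z\End(T)$ has finite index in the infinite ring~$\cA$, so it contains such an element~$w$. This element is invertible and topologically nilpotent on~$V$. Thus $V$ has finite dimension over $\Fp((w))$, and $\cA$ is an $\Fp[[w]]$-order in $\cA[w^{-1}]$. Since $V$ is a faithful simple module over the latter algebra, Wedderburn's theorem applies.
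\end{proof}

When $L$ grows, $E'$ can only grow and $\dim_{E'}V$ can only drop. From now on we take $L$ so large that $E'$ no longer changes. Note that $F_\pp$ need not be central in~$E'$.

\section{Shtukas and formal endomorphisms}\label{secshtuka}

We call $e\in E'$ a \emph{formal endomorphism} if it preserves $T$ and acts on $V/T=\Tor$ by a series in $\cO[[\tau]]$. This series is unique, because a non-zero series has only finitely many zeros in~$\mm_C$. A \emph{parameter} is a non-zero topologically nilpotent formal endomorphism all of whose zeros in $\mm_C$ lie in $\Tor$. For example, $z$ is a parameter.

Fix a parameter~$w$. The lowest coefficient $\zeta$ of its series, that of~$\tau^0$, is a non-unit, because $w$ is not injective on $\Tor$. The reduction of the series is non-zero, because $w$ is surjective on $\Tor$. Put $Z_w=\Fp((w))$. Let $\cS$ be the principal ideal domain $\cO[[w]][w^{-1}]$, on which $\tau$ acts through the coefficients. By a \emph{shtuka} we mean a finite free $\cS$-module $\cN$ with a semilinear map $\tau\colon\cN\to\cN[\frac1{w-\zeta}]$ whose determinant is a unit in $\cS[\frac1{w-\zeta}]$. It is \emph{effective} if it has a $\tau$-stable free $\cO[[w]]$-lattice.

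\begin{Lem}
Shtukas form a Tannakian category over~$Z_w$. The subobjects are the saturated submodules that are compatible with~$\tau$.
\end{Lem}

\begin{proof}
Such submodules and the corresponding quotients are shtukas, and so are duals and tensor products. It remains to see that an injective morphism between shtukas of equal rank is bijective. Up to a unit its determinant is $\varpi^iP$, for a distinguished polynomial $P$ with $P(0)\ne0$. The quotient $\varpi^{(p-1)i}\tau(P)/P$ is a unit times a power of $w-\zeta$. By unique factorization and comparison of degrees we get $i=0$ and $\tau(P)=P$. Hence $P=1$.
\end{proof}

Put $\cV(\cN)=\Hom_{\cS,\tau}(\cN,C((w)))$. This is a representation of $I$ over~$Z_w$. By the Dieudonn\'e--Manin classification, $\cV(\cN)\otimes C((w))$ is dual to the slope zero part of $\cN\otimes C((w))$. Effective shtukas have slopes $\ge0$, so on these $\cV$ commutes with tensor products.

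The basic example is $\cM=\cO[[\tau]][w^{-1}]$, with $\tau$ acting from the left and $w$ from the right. By Weierstrass division $\cO[[\tau]]$ is finite free over $\cO[[w]]$. The cokernel of the linearization of $\tau$ on it is $\cO[[w]]/(w-\zeta)$. So $\cM$ is an effective shtuka. The isocrystal $\cM/\varpi\cM$ has degree $1$ and only positive slopes. It is therefore simple, and so is~$\cM$. The $\tau$-equivariant $\cO$-linear maps $\cO[[\tau]]/\cO[[\tau]]w^n\to C$ are the evaluations at the zeros of~$w^n$. Hence we have an isomorphism
\begin{equation}\label{VM}
V\ \cong\ \cV(\cM),\qquad x\longmapsto\Bigl(\mu\mapsto\sum\nolimits_n\mu([w^{-n}x])\,w^{n-1}\Bigr).
\end{equation}

\begin{Prop}\label{sub}
If $\cN$ is effective, every $I$-stable subspace $V'\subset\cV(\cN)$ has the form $\cV(\cN/\cN')$ for a subobject~$\cN'$.
\end{Prop}

\begin{proof}
Let $n_1,\dots,n_s$ be a basis of a $\tau$-stable lattice. Over $L[[w]]$ this lattice has a maximal \'etale submodule, obtained modulo each power of $w$ by intersecting the $L$-spans of the images of the~$\tau^j$. Under the equivalence between \'etale $\tau$-modules and Galois representations, this submodule corresponds to the dual of $\cV(\cN)$. So $V'$ is cut out by its annihilator $\cN''$ in $\cN\otimes L((w))$.

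The space $\cN''$ consists of the sums $\sum\mu_in_i$ with $\sum\mu_i\,x(n_i)=0$ for all $x$ in a basis of~$V'$. The equation $\tau x=x\tau$ shows inductively that all coefficients of the series $x(n_i)$ are integral over~$\cO$. They lie in the valuation ring of a countable union of finite extensions of~$L$, which is a free $\cO$-module. Apply its coordinate functions $\ell$ to all coefficients. Our equations are then equivalent to the equations $\sum\mu_i\,\ell(x(n_i))=0$, which have coefficients in~$\cS$. Thus $\cN''$ is spanned by $\cN'=\cN''\cap\cN$, which is saturated and $\tau$-stable.
\end{proof}

\begin{Prop}\label{endo}
\begin{enumerate}
\item[(a)] We have $E'=E$. All sufficiently small $e\in E$ are formal endomorphisms, and the reduction of the series of $e$ is the element $e\in\cD$ itself. All sufficiently small non-zero elements of $Z$ are parameters.
\item[(b)] For small $e\in E$ put $e_n=z^{-n}ez^n$. If $y$ is a tower in~$\mm_C$, then so is $(e_n(y_n))_n$, and its image under $\lambda$ is $e\lambda(y)$.
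\end{enumerate}
\end{Prop}

\begin{proof}
Let $e\in E'$ commute with the parameter~$w$. By Proposition~\ref{sub} its graph is $\cV(\cM^2/\cN')$ for some $\cN'\ne0$. No non-zero series vanishes on $\Tor$, so $\cN'$ meets $\cM\oplus0$ trivially. As $\cM$ is simple, the second projection $\cN'\to\cM$ is bijective. Hence $\cN'$ contains an element $(-\mu w^{-j},1)$ with $\mu\in\cO[[\tau]]$. By \eqref{VM} this means that $[w^jex]=\mu([x])$ for all $x\in V$, so $w^je$ is a formal endomorphism. The formal endomorphisms form a ring containing $\Fp[[w]]$. They therefore contain an open subgroup of the centralizer of $w$ in~$E'$.

Take $w=z$ first. Then any small non-zero $w'\in Z$ is a formal endomorphism, and so is $z^jw'^{-1}$ for large~$j$. The zeros of $w'$ are thus zeros of~$f^j$, and $w'$ is a parameter. Taking $w=w'$ shows that all small $e\in E'$ are formal endomorphisms.

The elements $e_n$ have the same absolute value as~$e$, so they are formal endomorphisms too. Since $fe_{n+1}=e_nf$, the sequence in (b) is a tower. Write $\bar e$ and $\bar e_n$ for the reductions. The image of this tower under $\lambda$ is
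$$\lim\bar f^n\bar e_n(y_n)=\lim\bar e\bar f^n(y_n)=\bar e\lambda(y).$$
For $y\in T$ the tower is~$ey$. So $e$ acts on $V\subset\mm_C$ as $\bar e\in\cD$, and $E'\subset E$. Conversely, the elements of $E$ are continuous and commute with~$I_K$.
\end{proof}

We put $r=\dim_EV$.

\section{Periods fixed by inertia}

\begin{Thm}\label{noinv}
No non-zero element of $W$ is fixed by~$I$.
\end{Thm}

\begin{proof}
Let $b=(b',b'')=\sum_ie_i\Lambda(x^i)$ be fixed, with $x^i\in X$ and $e_i\in E$. We may multiply $b$ by a power of~$z$. So we may assume that all $e_{i,n}=z^{-n}e_iz^n$ are formal endomorphisms.

\medskip
We first turn the invariance of $b$ into a polynomial relation at each level~$n$. For $t\in T_\pp(\psi)$ let $\bar t_n\in\bar k$ be the residue class of~$t_n$. The limits $\hat t_n=\lim_jf^j(\bar t_{n+j})$ form a tower in $\cO$ with $\hat t_n\equiv\bar t_n\bmod\pi$, and so $\hat t_n^{\,\flat}=\bar t_n$. Thus $t-\hat t$ is a tower in $\mm_C$ with $\lambda(t-\hat t)=\lambda(t)$.

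Let $H$ be the group generated by the tuples $(\sigma x^i-x^i)_i$ for $\sigma\in I$. Every $t=(t^i)\in H$ satisfies $\sum e_i\lambda(t^i)=0$. By Proposition~\ref{endo}(b) and Lemma~\ref{flat}(d) it follows that $\sum e_{i,n}(t^i_n-\hat t^i_n)=0$. Therefore
$$\theta(t):=\sum\nolimits_ie_{i,n}(t^i_n-\bar t^i_n)\ \in\ \mm_L.$$
If all $\bar t^i_n$ vanish, then $\theta(t)$ lies in the finite group $\Tor\cap L$. After multiplying $b$ by a power of $z$ that kills this group, $\theta(t)$ depends only on the~$\bar t^i_n$. So $\theta(t)=\sum\theta_i(\bar t^i_n)$ for suitable additive maps $\theta_i\colon\ker(\bar f^n|\bar k)\to\mm_L$.

The connected components of the finite flat $\cO$-group scheme $\ker f^n$ are indexed by $\ker(\bar f^n|\bar k)$. Hence $u\mapsto e_{i,n}(u-\bar u)-\theta_i(\bar u)$ is a homomorphism from this group scheme to~$\mathbb G_a$. It is given by a polynomial $\mu_i\in\cO[\tau]$ of degree less than that of~$f^n$. By construction $y_n=\sum\mu_i(x^i_n)$ is fixed by~$I$. Its $p^{gn}$-th power is separable over~$L$, so
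\begin{equation}\label{slow}
y_n\in L^{p^{-gn}}.
\end{equation}
The reduction $\bar\mu_i$ vanishes on $\ker(\bar f^n|\bar k)$ and is congruent to $e_{i,n}\in\cD$ modulo~$\tau^{hn}$. Thus $q_{i,n}=\bar\mu_i\bar f^{-n}$ satisfies
\begin{equation}\label{polar}
q_{i,n}\in\bar k[\tau^{\pm1}]\qquad\text{and}\qquad q_{i,n}-\bar f^{-n}e_i\in\bar k[[\tau]].
\end{equation}

Next we compute $y_n$ approximately. Put $\mathfrak a=\{u\in C\mid v(u)\ge v(\varpi)/2\}$. Expand $\mu_i=\sum_{j<n}s_{ij}f^j$ with $s_{ij}\in\cO[\tau]$ of degree less than that of~$f$. Then
$$\mu_i(x^i_n)-\bar\mu_i(x^{i\flat}_n)=\sum\nolimits_j\bigl(s_{ij}(x^i_{n-j})-\bar s_{ij}(x^{i\flat}_{n-j})\bigr).$$
By Lemma~\ref{flat}(b) and $\liminf_l v(x^i_l)\ge0$, there is an $n_0$, independent of~$n$, such that the terms with $n-j>n_0$ lie in~$\mathfrak a$. Choose a finite extension $L'$ of $L$ such that $x^i_l\in L'$ and $x^{i\flat}_l\in L'+\mathfrak a$ for $l\le n_0$, and such that $\lambda(x^i)\in\mm_{L'}+\mathfrak a$. Then $y_n\equiv\sum q_{i,n}(x_0^{i\flat})$ modulo $L'+\mathfrak a$. Put $\eta_n=\sum q_{i,n}(\xi(x^i))$. From \eqref{slow} and \eqref{polar} we obtain
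\begin{equation}\label{key}
\eta_n+\bar f^{-n}b''\ \in\ L'^{\,p^{-gn}}+\mathfrak a\qquad\text{for all }n.
\end{equation}

Finally we use that $h>g$. The module $\cP'=L'^\perf/\cO_{L'^\perf}$ is free over $\bar k[\tau^{\pm1}]$. A basis consists of the negative powers of a uniformizer with exponent prime to~$p$. It contains $\bar k[\tau^{\pm1}]\otimes_R\cP$, so by flatness $\cD\otimes_R\cP$ embeds in $\cD\otimes\cP'$. By \eqref{key} the coordinates of $\eta_n$ in this space have $\tau$-order $\ge-gn$. By \eqref{polar} they differ from those of $\bar f^{-n}b'$ by series whose order is bounded below. A non-zero coordinate of $\bar f^{-n}b'$ would have order $-hn+O(1)$. Hence $b'=0$.

It follows that the coordinates of the $\eta_n$ with respect to the powers $\pi^{-j}$ have order bounded below. So all $\eta_n$ lie in one finite extension, which we may take to be~$L'$. Then $\bar f^{-n}b''\in L'^{\,p^{-gn}}+\mathfrak a$. If $b''\ne0$, this element has the positive valuation $p^{-hn}v(b'')$. For large $n$ this is smaller than $v(\varpi)/2$ and than every positive value on $L'^{\,p^{-gn}}$, which is impossible. Hence $b''=0$.
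\end{proof}

\section{The formal Tate module in generic characteristic}\label{secgeneric}

In this and the next two sections we show that $\Gamma$ is open in $\Aut_E(V)$. For $r=1$ this is Proposition~\ref{orbits}, so in these three sections we assume that $r\ge2$.

\begin{Prop}\label{generic}
If $g=0$, then $\Gamma$ is open in $\Aut_E(V)$.
\end{Prop}

\begin{proof}
Taking the coefficient of $\tau^0$ of a formal endomorphism extends to a ring homomorphism $E\to L$. So $E=Z$ is commutative, and $\zeta\ne0$ for every parameter~$w$. All objects of the Tannakian category generated by $\cM$ have slope zero over $C((w))$, and each is a subquotient of an effective one twisted by a power of $\det\cM$. Apply Proposition~\ref{sub} to subrepresentations and to graphs. It shows that the dual of $\cV$ is a tensor equivalence from this category to the one generated by the $Z_w$-linear representation~$V$. We denote its inverse by $Y\mapsto\cN(Y)$.

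The ring $\cS_E=\cS\otimes_{Z_w}E$ is a finite product of principal ideal domains. The cokernel of the linearization of $\tau$ on $\cM$ is $L=\cS_E/\mathfrak n$, for a maximal ideal~$\mathfrak n$.

Let $\bG\subset\GL_{r,E}$ be the Zariski closure of~$\Gamma$. After enlarging $L$ it is connected. It is absolutely irreducible by Proposition~\ref{algebra}, and hence reductive. The functors $\cN(Y)$ and $\tau^*\cN(Y)$ define two $\bG$-torsors over the completed strict henselization of $\cS_E$ at~$\mathfrak n$. Both are trivial, and $\tau$ is an isomorphism between their generic fibers. The Cartan decomposition therefore yields a cocharacter of $\bG$ with the weights $(1,0,\dots,0)$ over an extension field. A connected reductive irreducible subgroup of $\GL_r$ with such a cocharacter is $\GL_r$, by \cite[Prop.~A.3]{P1}.

Theorem~\ref{Pink} now gives a closed subfield $E_0\subset E$ and an $E_0$-form $\bH$ of $\PGL_r$. We choose $w\in E_0$. Then $\mathfrak h=\operatorname{Lie}\bH$ is a $\Gamma$-stable $E_0$-structure on $\mathfrak{pgl}_r$. Put $t(Y)=(\cN(Y)+\cS\tau\cN(Y))/\cN(Y)$, so that $t(\mathfrak{pgl}_r)=t(\mathfrak h)\otimes_{E_0}E$. By the Cartan decomposition the left side is $(\cS_E/\mathfrak n)^{r-1}\ne0$. The right side is then a free module over $L\otimes_{E_0}E$ on which this ring acts through its quotient~$L$. Hence $E_0=E$, and $\Gamma$ contains an open subgroup of $\SL_r(E)$.

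It remains to treat the determinant. Write $E=\mathbb F_q((u))$, and let $\zeta_u\in L$ be the image of~$u$. Consider $\bigwedge^r_E\cM$ over the factor of $\cS_E$ belonging to~$\mathfrak n$. There the $q$-Frobenius acts as $u-\zeta_u$ times a unit. Since the slope is zero, this unit lies in $\cO[[u]]^\times$. It can be scaled to~$1$, because $\cO$ is strictly henselian. We obtain the shtuka of the Lubin--Tate module $\zeta_uX+X^q$. As $L$ is finite over $\bar k((\zeta_u))$, its character has open image in~$E^\times$.
\end{proof}

\section{The derived group in special characteristic}

Now assume that $g>0$, and fix a parameter $w\in Z$. A power of $w$ is divisible by $z$ among the formal endomorphisms, so $\zeta=0$. The isocrystal $\cM\otimes C((w))$ has degree $1$ and slopes $\ge0$. It therefore has exactly two slopes, one of them zero.

View $\cM_0=\cM/\varpi\cM$ as a constant shtuka, and put $\cH=\cM_0^\vee\otimes\cM$. Every object $\cN$ of the Tannakian category generated by $\cH$ has a special fiber of slope zero. So $\omega(\cN)=(\cN/\varpi\cN)^\tau$ is a fiber functor over~$Z_w$. Let $\bG$ be its automorphism group. The slope grading over $C((w))$ defines a rational cocharacter $\mathsf n$ of $\bG$ over an algebraic closure of $C((w))$.

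\begin{Lem}\label{smooth}
The group $\bG$ is smooth, and $\mathsf n$ is non-trivial in every non-trivial quotient of~$\bG$. In particular $\bG$ is connected.
\end{Lem}

\begin{proof}
Put $\hat\cS=\bar k((w))[[\varpi]]$. Iterating $\tau$ lifts every element of $\omega(\cN)$ to a unique invariant of $\cN\otimes\hat\cS$. This gives a tensor isomorphism $\cN\otimes\hat\cS\cong\omega(\cN)\otimes\hat\cS$. Apply it to the algebra ind-object $\mathcal B$ that corresponds to the regular representation of~$\bG$, and evaluate at the identity. The result is a $\tau$-equivariant ring homomorphism $\mathcal B\to\hat\cS$. Its kernel corresponds to a proper translation invariant ideal of the coordinate ring of~$\bG$, so it is zero. The quotient field of $\hat\cS$ is separable over that of~$\cS$, since $\{w,\varpi\}$ is a $p$-basis of both. Thus the generic fiber of the $\bG$-torsor $\operatorname{Spec}\mathcal B$ is geometrically reduced, and $\bG$ is smooth.

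For the second assertion we must show that an object $\cN$ of slope zero over $C((w))$ is trivial. In a basis of $\cN$ the matrices of all $\tau^j$ have bounded poles in~$w$. So the images of the basis span a finitely generated $\tau$-stable $\cO[[w]]$-module. Its reflexive hull is free and $\tau$-stable. The determinant of $\tau$ on it is a unit of $\cS$ of $w$-adic valuation zero, and hence a unit of $\cO[[w]]$. Since $\cO$ is strictly henselian, there is a $\tau$-invariant basis.
\end{proof}

We have $\omega(\cH)=\End(\cM_0)$, which is a central division algebra $D_0$ over~$Z_w$. Since $\cM$ is simple, Proposition~\ref{endo} shows that $\End(\cM)=E^{\rm op}$. Let $D$ be the centralizer of this algebra in~$D_0$. It is a central division algebra over~$Z$, say of degree~$\ell$.

\begin{Prop}\label{group}
We have $\bG=\Res_{Z/Z_w}\SL_1(D)$.
\end{Prop}

\begin{proof}
The group $\bG$ commutes with right multiplication by~$D_0$, so it acts by left multiplications. An element of $D_0$ that commutes with $\bG$ gives an endomorphism of $\cH$ commuting with $\End(\cM_0)$, that is, an endomorphism of~$\cM$. The group $\Sigma=\bG(Z_w)$ is Zariski dense by Lemma~\ref{smooth}. By the double centralizer theorem it generates $D$ as a $Z_w$-algebra.

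The ring $Z\otimes_{Z_w}C((w))$ is a product of fields, which $\tau$ permutes transitively. Hence:
\begin{equation}\label{free}
\text{if $Z$ acts on $\cN$, each isoclinic part of $\cN\otimes C((w))$ is free over this ring.}
\end{equation}
Since $\det\cH$ has slope zero, \eqref{free} implies that $\mathsf n$ has trivial reduced norm. By Lemma~\ref{smooth} we get $\bG\subset\Res_{Z/Z_w}\SL_1(D)$. In particular $\Sigma$ is compact.

\medskip
Let $\bG_Z$ be the Zariski closure of $\Sigma$ in $\SL_1(D)$ over~$Z$. It is the image of $\bG\times Z$. It is connected and absolutely irreducible, and hence semisimple. Over $Z^\alg$ its standard representation is a tensor product of irreducible representations of its almost simple factors, say of dimensions~$\ell_i$. Let $c_i$ be the order of the $i$-th highest weight modulo the root lattice, and let $r_i$ be the rank of the $i$-th factor. Then $c_i\le r_i+1\le\ell_i$. By Tits \cite[\S3]{Ti} the order of the Brauer class of $D$ divides the order of the highest weight modulo the root lattice. Over a local field the former order is~$\ell$. So $\prod\ell_i$ divides the least common multiple of the~$c_i$. Therefore $c_i=r_i+1=\ell_i$, and these numbers are pairwise coprime. The factors are thus the groups $\SL_{\ell_i}$, and each of them is defined over~$Z$.

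The $i$-th factor generates a non-commutative $Z$-subalgebra $D_i\subset D$ that is stable under conjugation by~$\bG$. So $D_i=\omega(\cN_i)$ for a subobject $\cN_i\subset\cM^\vee\otimes\cM$ with an action of~$Z$. Fix an embedding of $Z$ in an algebraic closure of $C((w))$. The resulting image of $\mathsf n$ in $\bG_Z$ has at most two weights, so it is non-trivial in at most one factor. If there were a second factor~$i$, then $\cN_i$ would have slope zero by~\eqref{free}. By Lemma~\ref{smooth} the group $\bG$ would centralize~$D_i$, which is absurd. Hence $\bG_Z=\SL_1(D)$.

\medskip
Now apply Theorem~\ref{Pink} to the image of $\Sigma$ in $\PGL_1(D)$. The resulting form over a closed subfield $Z'\subset Z$ is anisotropic, so it comes from a division algebra~$D'$ by \cite{BT}. Thus $D=D'\otimes_{Z'}Z$ and $\Sigma\subset Z^\times D'^\times$, and the closed commutator subgroup $\Sigma'$ is open in $\SL_1(D')$. The $\ell$-th power of any element of $\Sigma$ lies in the compact group $\SL_1(D')$. So $\Sigma/\Sigma'$ has finite exponent, and so has the largest commutative quotient of~$\bG$. This quotient is trivial by Lemma~\ref{smooth}. Therefore $\Sigma'$ is Zariski dense in~$\bG$, and $D'$ generates $D$ as a $Z_w$-algebra.

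Let $\mathfrak d$ be a small non-zero ideal of the maximal order of~$D'$. Its Zariski closure in the $Z_w$-vector space $D$ is a smooth subgroup of positive dimension. The Lie algebra of this subgroup is stable under left multiplication by that order, and hence by~$D$. So $\mathfrak d$ is Zariski dense in~$D$, and $1+\mathfrak d$ is Zariski dense in $\Res_{Z/Z_w}\GL_1(D)$. Its commutator subgroup lies in $\Sigma'$ and is Zariski dense in the derived group $\Res_{Z/Z_w}\SL_1(D)$.
\end{proof}

Let $\SL_E(V)\subset\Aut_E(V)$ be the kernel of the reduced norm.

\begin{Prop}\label{derived}
Let $\vartheta$ be a continuous homomorphism from $I$ to the multiplicative group of a finite dimensional division algebra over a local field. Then the image of $\ker\vartheta$ in $\Aut_E(V)$ contains an open subgroup of $\SL_E(V)$.
\end{Prop}

\begin{proof}
We first claim that for every parameter $w\in Z$ the Zariski closure of $Z_w^\times\Gamma$ over $Z_w$ contains $\SL_E(V)$. Let $\beta\in\SL_E(V)$ act naturally on the slope zero part of $\cM\otimes C((w))$ and trivially on the other part. By Proposition~\ref{group} this defines a point of the twisted form of $\bG$ that acts on $\cH\otimes C((w))$. It therefore preserves every subobject of a direct sum of copies of~$\cM^{\otimes j}$. By Proposition~\ref{sub}, left multiplication by $\beta^{\otimes j}$ then preserves the span of $\{\gamma^{\otimes j}\mid\gamma\in\Gamma\}$ in $\End_{Z_w}(V)^{\otimes j}$. So $\beta^{\otimes j}$ lies in this span. Every homogeneous polynomial that vanishes on $\Gamma$ thus vanishes at~$\beta$, which proves the claim. In particular $\Gamma$ is Zariski dense in the adjoint group $\PGL_E(V)$ over~$Z$.

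After shrinking $I$ we may assume that the division algebra generated by $\vartheta(I)$ is as small as possible, and that the Zariski closure of $\vartheta(I)$ over its center is connected. This closure is absolutely irreducible and hence reductive, and its adjoint group is anisotropic. Apply Theorem~\ref{Pink} to the image of $I$ in the product of $\PGL_E(V)$ with the absolutely simple constituents of that adjoint group. Let $\bH$ over $E_0\subset Z$ be the group belonging to $\PGL_E(V)$.

By the claim for some $w\in E_0$, the image of $\Res_{Z/E_0}\SL_E(V)$ in $\Res_{Z/E_0}\PGL_E(V)$ lies in~$\bH$. The kernel of this map is a proper subgroup of $\Res_{Z/E_0}\mathbb G_m$. With $a=[Z:E_0]$ we get $a\dim\bH-(a-1)\le\dim\bH$, and so $a=1$. Thus $\bH=\PGL_E(V)$, which is isotropic because $r\ge2$. It can therefore not belong to any of the anisotropic factors as well. The proposition now follows from Theorem~\ref{Pink}(b).
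\end{proof}

\section{Openness in special characteristic}\label{secopen}

We keep assuming that $g>0$. There is now no Lubin--Tate character to control the reduced norm. Instead we produce elements of $\Gamma$ by moving the uniformizer slightly. The effect is measured by Serre--Tate parameters of the generic fiber.

Write $f=\sum_{i\ge g}a_i\tau^i$. The equations $c_n^{p^g}=\sum_{i\le n}c_i\,a_{n+g-i}^{p^i}$ can be solved recursively. They give a series $c=\sum c_n\tau^n\in\cO_{L^\sep}[[\tau]]$ with $c_0\ne0$ and
$$cf=\tau^gc.$$
For $\sigma\in I$ the series $\vartheta(\sigma)=c\,\sigma(c)^{-1}$ commutes with~$\tau^g$. This defines a continuous homomorphism $\vartheta\colon I\to\mathbb F_{p^g}((\tau))^\times$ whose kernel fixes~$c$.

The embedding $L\to L[[\epsilon]]$ given by $\varpi\mapsto\varpi+\epsilon$ extends uniquely to an embedding $u\mapsto u^\epsilon$ of $L^\alg$ in $\bigcup_iL^\alg[[\epsilon^{1/p^i}]]$ such that $u^\epsilon$ has constant term~$u$. It commutes with $I$ acting on the coefficients. By the implicit function theorem each $u^\epsilon$ has a positive radius of convergence. For $x\in T$ the series $f^n(x_n^\epsilon)$ lies in $\epsilon L^\alg[[\epsilon]]$, and
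\begin{equation}\label{step}
f^{n+1}(x_{n+1}^\epsilon)-f^n(x_n^\epsilon)=f^n\bigl((f-f^\epsilon)(x_{n+1}^\epsilon)\bigr)\equiv0\mod\epsilon^{p^{gn}}.
\end{equation}
So we can define the additive map $Q(x)=\lim_ncf^n(x_n^\epsilon)$. The series without constant term in $\bigcup_iC[[\epsilon^{1/p^i}]]$ form a $\cD$-vector space. Fix a finite set $\mathcal X$ of generators of $T$ over $\Fp[[z]]$ that contains an $E$-basis $x^1,\dots,x^r$ of~$V$.

\begin{Lem}\label{indep}
The series $Q(x^1),\dots,Q(x^r)$ are linearly independent over~$\cD$. Their span has a basis $B_j=b_j\epsilon^{n_j}+(\text{higher terms})$, where the $n_j$ are positive integers prime to $p$ and the pairs $(n_j,v(b_j))$ are distinct.
\end{Lem}

\begin{proof}
Suppose that $Q(x)=0$. By \eqref{step} each $x_n^\epsilon-x_n$ then has order $\ge1$ in~$\epsilon$. For an element of inseparable degree $p^i>1$ this order would be~$p^{-i}$. So $x_n$ is separable over~$L$, of degree $\le p^{(h-g)n}$. By \eqref{val} this forces $x=0$.

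Now let $\sum d_aQ(x^a)=0$. For $\sigma\in\ker\vartheta$ we have $\sigma Q(x)=Q(\sigma x)$. Fix $a\ne a'$. By Proposition~\ref{derived} some such $\sigma$ adds a non-zero multiple $ex^{a'}$ to $x^a$ and fixes the other basis vectors. Then $d_aQ(ex^{a'})=0$, and so $d_a=0$.

Any family $B_j$ of the stated shape is linearly independent, because the lowest terms of multiples $d_jB_j$ cannot cancel. Take a maximal such family in the span, and let $B\ne0$ be any element of the span. After applying a power of $\tau$ its lowest term is $b\epsilon^n$ with $n$ an integer prime to~$p$. Suppose that $b$ is not in the $\bar k$-span of the $b_j$ with $n_j=n$. Since $\bar k$ is the residue field of~$C$, subtracting a $\bar k$-linear combination of these $B_j$ then gives a lowest coefficient with a new valuation, contrary to maximality. So we can always raise the order of $B$ by subtracting multiples of the~$B_j$. All orders lie in the sets $n_jp^{\mathbb Z}$, so this process converges, and $B\in\sum\cD B_j$.
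\end{proof}

A \emph{test field} is a perfect complete real-valued extension $K'$ of~$C$. For $\alpha\in K'$ let $\langle\alpha\rangle\colon\Gamma_{K'}\to\Fp$ be the Artin--Schreier character. Then $\langle\alpha^p\rangle=\langle\alpha\rangle$, and $\langle\alpha\rangle=0$ if $v(\alpha)>0$.

Choose $\rho_0$ larger than the valuations of all non-zero points of $\Tor$. Choose $\rho>0$ such that $c^{-1}$ converges on $\{v\ge\rho\}$ and maps it into $\{v\ge\rho_0\}$. The kernel of $c$ on the open unit disc is $\Tor$, because $cf^n=\tau^{gn}c$ and $c$ is injective near zero. Let $q\in\mm_{K'}$, and take $n$ with $p^{gn}v(q)\ge\rho$. Any solution $u$ of
\begin{equation}\label{solve}
f^n(u)=c^{-1}\tau^{gn}(q)
\end{equation}
with $v(u)>0$ satisfies $c(u)=q$. We obtain a homomorphism
$$\kappa(q)\colon\ \Gamma_{K'}\to\Tor,\qquad\sigma\mapsto\sigma u-u.$$
It is independent of the choice of a preimage $u$ of $q$ under~$c$, and additive in~$q$. It takes values in $\ker f^n$, and in particular it vanishes if $v(q)\ge\rho$. We apply $\kappa$ to tuples componentwise.

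\begin{Lem}\label{AS}
Let $y\colon\Tor^r\to\Fp$ be a non-zero homomorphism, and let $d\in\GL_r(\cD)$. Then there is a $\delta>0$ with the following property. For each $0<\eta\le\delta$ there are $S_1,\dots,S_r\in C$ with $\min v(S_j)\le-\delta$ and
$$y\circ\kappa(d\beta)=\Bigl\langle\sum\nolimits_jS_j\beta_j\Bigr\rangle$$
for all test fields $K'$ and all $\beta\in K'^r$ with $\min v(\beta_j)\ge\eta$.
\end{Lem}

\begin{proof}
Fix any $\eta>0$, and write $q=d\beta$. Then one $n$ serves in \eqref{solve} for all components $q_a$ and all~$\beta$. Extend the $a$-th component of $y$ from $\Tor\cap\ker f^n$ to an $\Fp$-valued character of $\ker(f^n|C)$, and interpolate it by some $Y_a\in C[\tau]$. Then $(\tau-1)Y_a=Y'_af^n$ with $Y'_a\in C[\tau^{\pm1}]$. Hence
$$y\circ\kappa(q)=\Bigl\langle\sum\nolimits_aY'_a\,c^{-1}\tau^{gn}(q_a)\Bigr\rangle.$$
Up to an element of positive valuation the argument is a finite sum $\sum s_{ij}\beta_j^{p^i}$, with $s_{ij}\in C$ independent of $K'$ and~$\beta$. So the formula holds with $S_j=\sum_is_{ij}^{p^{-i}}$.

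Now pick $a$ and a point $u_0\in\Tor$ on which the $a$-th component of $y$ is non-zero. Give $C(X)$ a Gauss valuation with $0<v(X)<v(u_0)$. In its completed perfection let $K'$ be the fixed field of $X\mapsto X+u_0$. The tuple $q$ with $q_a=c(X)$ and all other entries zero has $y\circ\kappa(q)\ne0$. Put $\beta=d^{-1}q$ and $\delta=\min v(\beta_j)$. For $\eta\le\delta$ the formula shows that $v(\sum S_j\beta_j)\le0$, and so $\min v(S_j)\le-\delta$.
\end{proof}

Let $t$ be an element of a test field with $\theta=v(t)>0$, and let $J$ be a positive integer. For a series $B=\sum b_\alpha\epsilon^\alpha$ we put
$$B^{[m]}=\sum\nolimits_{\alpha<J}b_\alpha^{p^{-gm}}t^\alpha.$$
This is a finite sum, and the valuations of its non-zero coefficients tend to zero as $m\to\infty$.

\begin{Lem}\label{move}
Assume that $J\theta>\rho$ and that $m$ is large. Then for every $\sigma\in\Gamma_{K'}$ there is a $\sigma'\in I$ with $\sigma'x_m-x_m=\kappa(Q(x)^{[m]})(\sigma)$ for all $x\in\mathcal X$.
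\end{Lem}

\begin{proof}
Fix $n$ with $p^{gn}\ge J$. For large $m$ the maps $\kappa(Q(x)^{[m]})$ take values in $\ker f^n$. Let $L_n=L(\Tor\cap\ker f^n)$. For large $m$ we can substitute $\epsilon=t^{p^{gm}}$ in the expansions $u^\epsilon$ of the elements of~$L_n$. This gives an embedding $\iota\colon L_n\to K'$, which we extend to an isometric embedding $L^\alg\to K'^\alg$.

The coefficients of $f-\iota f$ have valuation $\ge p^{gm}\theta$. Summing the identities \eqref{step} for $\iota$ from level $n$ to level $m$ and applying~$c$, we find
$$v\bigl(\tau^{gm}c(\iota x_m)-cf^n(\iota x_n)\bigr)\ \ge\ p^{gn+gm}\theta.$$
Moreover $cf^n(\iota x_n)$ is the value of a fixed convergent series that is congruent to $Q(x)$ modulo~$\epsilon^J$. The tail of this series contributes an element of valuation $\ge Jp^{gm}\theta-O(1)$. Taking $p^{gm}$-th roots gives $v(c(\iota x_m)-Q(x)^{[m]})\ge\rho$ for large~$m$. So $Q(x)^{[m]}=c(u)$ for some $u$ with $v(u-\iota x_m)\ge\rho_0$.

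Define $\sigma'\in I$ by $\sigma\iota=\iota\sigma'$, and put $u_0=\sigma u-u\in\Tor\cap\ker f^n$. For large $m$ we have $v(\iota u_0-u_0)\ge\rho_0$ for all of the finitely many possible~$u_0$. Hence $\iota(\sigma'x_m-x_m-u_0)$ has valuation $\ge\rho_0$. The element in parentheses lies in $\Tor$, so it is zero.
\end{proof}

\begin{Prop}\label{special}
If $g>0$, then $\Gamma$ is open in $\Aut_E(V)$.
\end{Prop}

\begin{proof}
The tuples $(\gamma x^a_m-x^a_m)_a$, for $\gamma\in\Gamma$ congruent to $1$ modulo $z^{\lceil m/2\rceil}$, form a subgroup $\mathfrak g_m\subset\Tor^r$. It suffices to show that $\mathfrak g_m\supset(z^{-1}T/T)^r$ for all large~$m$. For then successive approximation shows that the $\Gamma$-orbit of the basis $(x^a)$ is open in~$T^r$.

Suppose that this fails. Then there are a point $u_0\in(z^{-1}T/T)^r$ and, for infinitely many~$m$, characters $y_m\colon\Tor^r\to\Fp$ with $y_m(\mathfrak g_m)=0$ and $y_m(u_0)=1$. Pass to a subsequence along which $y_m$ converges pointwise to some $y\ne0$, and along which the automorphism $\tau^{-gm}$ of $\bar k$ converges pointwise as well. From now on $m$ runs through this subsequence. By Lemma~\ref{indep} we have $Q(x^a)=\sum_jd^0_{aj}B_j$ for some $d^0\in\GL_r(\cD)$. Let $d\in\GL_r(\cD)$ be obtained by applying the limit automorphism to the coefficients of~$d^0$.

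Apply Lemma~\ref{AS} to $y$ and $d$ with some $\eta<\delta/\max n_j$. Then $\theta_0=\max_j(-v(S_j)/n_j)$ exceeds~$\eta$. Choose an irrational number $\theta$ with $\eta<\theta<\theta_0$, so close to $\theta_0$ that $v(S_j)+\alpha\theta>0$ for all $j$ and all exponents $\alpha>n_j$ occurring in~$B_j$. Let $K'$ be the completed perfection of $C(t)$ with $v(t)=\theta$.

For any $J$ and large $m$ we have $v(B_j^{[m]})\ge\eta$. Modulo a given power of $\epsilon$ the identities $Q(x^a)=\sum d^0_{aj}B_j$ involve only finitely many coefficients of $d^0$ and of the~$B_j$. So if we first take $J$ large and then $m$ large, we have
$$v\Bigl(Q(x^a)^{[m]}-\sum\nolimits_jd_{aj}B_j^{[m]}\Bigr)\ge\rho.$$
Put $\kappa_m=\kappa\bigl((Q(x^a)^{[m]})_a\bigr)$. By the choice of $\theta$ we get, for large~$m$,
$$y\circ\kappa_m=\Bigl\langle\sum\nolimits_jS_jB_j^{[m]}\Bigr\rangle=\Bigl\langle\sum\nolimits_jS_j\,b_j^{p^{-gm}}t^{n_j}\Bigr\rangle.$$
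The non-zero terms of the last sum have the valuations $v(S_j)+p^{-gm}v(b_j)+n_j\theta$. For large $m$ these are distinct, because $\theta$ is irrational and the pairs $(n_j,v(b_j))$ are distinct. The smallest of them is negative. It is not divisible by $p$ in the value group $\mathbb Q+\mathbb Z\theta$ of the completion of $C(t)$. This completion has the same Galois group as~$K'$, so $y\circ\kappa_m\ne0$.

On the other hand, for $x\in\mathcal X$ and large $m$ the maps $\kappa(Q(x)^{[m]})$ take values in a fixed finite group $\Tor\cap\ker f^n$. The elements $\sigma'$ of Lemma~\ref{move} are thus congruent to $1$ modulo~$z^{m-n}$, and so $\kappa_m$ takes values in~$\mathfrak g_m$. Since $y=y_m$ on $(\Tor\cap\ker f^n)^r$ for large~$m$, we get $y\circ\kappa_m=0$. This is a contradiction.
\end{proof}

\section{The image of inertia}

We drop the assumptions on $g$ and~$r$. Recall that $E$ commutes with the whole group~$I_K$.

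\begin{Thm}\label{formal}
For every $\nu\ge0$ the image $\Gamma^\nu$ of $I_K^\nu$ is open in $\Aut_E(V)$.
\end{Thm}

\begin{proof}
For $r=1$ this is Proposition~\ref{orbits}. Let $r\ge2$. Then $\Gamma^0$ is open by Propositions \ref{generic} and~\ref{special}, and $\Gamma^\nu$ is normal in it.

The centralizer of $\Gamma^\nu$ in $\End_E(V)$ is a division algebra by Proposition~\ref{orbits}. It is stable under conjugation by the Zariski dense group~$\Gamma^0$, so it equals~$Z$. Choose $\gamma_1,\dots,\gamma_s\in\Gamma^\nu$ with joint centralizer~$Z$. The map $(\beta_i)\mapsto\prod\beta_i\gamma_i\beta_i^{-1}\gamma_i^{-1}$ sends $(\Gamma^0)^s$ to $\Gamma^\nu\cap\SL_E(V)$. The image of its derivative at $1$ is $\sum(1-\operatorname{Ad}\gamma_i)\End_E(V)$, whose orthogonal complement under the reduced trace form is~$Z$. So the map is a submersion to $\SL_E(V)$ at~$1$, and $\Gamma^\nu$ contains an open subgroup of $\SL_E(V)$.

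The group $\Gamma_K$ acts $F_\pp$-linearly on $V$ and normalizes $E$ and~$Z$. It acts on the finite field extension $ZF_\pp$ of~$F_\pp$, so an open subgroup $\Gamma_{K_1}$ centralizes~$Z$. The reduced norm of the representation of $I_{K_1}$ is then invariant under conjugation by~$\Gamma_{K_1}$. By class field theory it factors through $\cO_{K_1}^\times$, where all ramification groups are open. So the reduced norm of $\Gamma^\nu$ is open in that of~$\Gamma^0$, and the theorem follows.
\end{proof}

\begin{Def}
Let $\tilde G$ be the group of all $A_\ad$-linear automorphisms $\gamma$ of $T_\ad(\varphi)$ such that:
\begin{enumerate}
\item[(i)] $\gamma T=T$, and the induced automorphism of $T^\circ_\ad(\varphi)$ lies in~$N$.
\item[(ii)] There is an $E$-linear automorphism $\gamma_W$ of $W$ with $\Lambda\circ\gamma=\gamma_W\circ\Lambda$ on $T_\pp(\varphi)$.
\end{enumerate}
\end{Def}

This is a compact group. It contains the image $G$ of $I_K$ in $\Aut(T_\ad(\varphi))$, and it maps naturally to $\Aut_E(V)\times N$. Let $\tilde U$ be the kernel of this map, and put $U=G\cap\tilde U$. Since $\Lambda$ is injective on~$T$, the map $\gamma\mapsto\gamma_W-1$ embeds $\tilde U$ in $\Hom_E(W/V,V)$.

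\begin{Thm}\label{main}
The group $G$ is open in~$\tilde G$. More precisely:
\begin{enumerate}
\item[(a)] The image of $G$ in $\Aut_E(V)\times N$ is open.
\item[(b)] The kernel $U$ is open in $\Hom_E(W/V,V)$.
\item[(c)] For every $\nu\ge0$ the image $G^\nu$ of $I_K^\nu$ is open in the inverse image of $N^\nu$ in~$\tilde G$.
\end{enumerate}
\end{Thm}

\begin{proof}
Given~$\nu$, choose $\nu'\ge\nu$ with $N^{\nu'}=0$, using Theorem~\ref{MP}. By Theorem~\ref{formal} the image of $G^{\nu'}$ is open in $\Aut_E(V)\times\{0\}$. So the image of $G^\nu$ is open in $\Aut_E(V)\times N^\nu$, which for $\nu=0$ is~(a). We also obtain an element $\gamma\in G^{\nu'}$ that acts on $V$ by a scalar $t\in Z$ with $t\ne1$. Its image in $G/U$ is central.

The group $G$ acts on $W/V$ through~$N$, and this action is unipotent. In particular $G^{\nu'}$ acts trivially on $W/V$, so $U$ is stable under composition with the open group~$\Gamma^{\nu'}$. By Proposition~\ref{algebra}, applied to a larger field~$L$, it is then a module over an open subring of $\End_E(V)$. Hence $U$ is open in $\Hom_E(W/W',V)$, where $W'\supset V$ is the subspace fixed by~$U$.

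The group $G/U$ acts on~$W'$. The operator $\gamma-1$ commutes with this action, maps $W'$ to~$V$, and is bijective on~$V$. So its kernel is a $G$-stable complement of $V$ in~$W'$, on which $G$ acts unipotently. If this complement were non-zero, it would contain a non-zero vector fixed by~$I_K$, contrary to Theorem~\ref{noinv}. Thus $W'=V$, which proves~(b).

Finally, the normal subgroup $G^\nu$ contains the group of commutators $[\gamma,U]=(t-1)U$, which is open in~$\tilde U$. Together with the first paragraph this proves~(c). The case $\nu=0$ of (c) is the first assertion.
\end{proof}

\section{Consequences for the Kummer group}

Let $\Delta\subset\Hom_A(M,T_\ad(\psi))$ be the group through which the kernel of $\Gamma_K\to\Aut(T_\ad(\psi))$ acts on $T_\ad(\varphi)$. Every element of $\bar k$ is a torsion point of~$\bar\varphi$, so this kernel lies in~$I_K$, and $\Delta\subset G$.

\begin{Thm}\label{kummer}
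The image of $\Delta$ in $N$ is open. Its kernel $\Delta\cap\Hom_A(M,T)$ is open in $\Hom_E(W/W_\psi,V)$. We have
$$\rank_R\Mbar\ \le\ \dim_E(W/W_\psi)\ \le\ \rank_AM.$$
\end{Thm}

\begin{proof}
The quotient $G/\Delta$ is the image of inertia on $T_\ad(\psi)$. Theorem~\ref{main}(c) for $\psi$ in place of $\varphi$ shows that $\Delta G^\nu$ is open in $G$ for every~$\nu$. For large $\nu$ this gives the first assertion. The kernel consists of the elements of $U$ that vanish on~$W_\psi$, so the second assertion follows from Theorem~\ref{main}(b). The space $W/W_\psi$ is a quotient of $E\otimes_AM$. It maps onto the $E$-span of $\chi^{-1}(M)$ in $\cD\otimes_R\cP$, and the $\cD$-span of this set is $\cD\otimes_R\Mbar$. This gives the inequalities.
\end{proof}

\begin{Cor}\label{criterion}
The group $\Delta$ is open in $\Hom_A(M,T_\ad(\psi))$ if and only if $\rank_R\Mbar=\rank_AM$. In particular it is open if $\rank_AM=1$.
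\end{Cor}

\begin{proof}
If $\Delta$ is open, then $N$ is open in $\Hom_A(M,T^\circ_\ad(\psi))$, and the ranks agree by Theorem~\ref{MP}. Conversely, let the ranks agree. Then $N$ is open, and $W/W_\psi\cong E\otimes_AM$. By Theorem~\ref{kummer} the group $\Delta$ has open image in $N$ and contains an open subgroup of $\Hom_A(M,T)$.
\end{proof}

At the single prime $\pp$ the rank condition can be unnecessary:

\begin{Cor}
Assume that $\bar\varphi$ is supersingular and that $E=F_\pp$. Then, for every~$M$, the image of $I_K$ on $T_\pp(\varphi)$ is open in $\Hom_A(M,T_\pp(\psi))\rtimes\Aut_{A_\pp}(T_\pp(\psi))$.
\end{Cor}

\begin{proof}
Here $T=T_\pp(\psi)$, and $\bar f$ is a monomial in~$\tau$. So $F_\pp\otimes_AR=k((\tau))$, and $F_\pp\otimes_AM$ embeds in $\cD\otimes_R\Mbar$. Hence $W/V\cong F_\pp\otimes_AM$, and Theorem~\ref{main} applies.
\end{proof}

Our last example shows that the second component of the period map cannot be omitted.

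\begin{Ex}\label{example}
Let $A=\Fp[z]$ and $k=\mathbb F_{p^2}$ and $\psi_z=\pi+\tau^2$. Then $E=\mathbb F_{p^2}((z))$ and $r=1$ and $W_\psi=V$. Choose $\alpha\in k\setminus\Fp$ and $\eta\in\mm_K$, and let $M$ be the lattice of rank $2$ generated by $\pi^{-1}$ and $\alpha\pi^{-1}+\eta$. Neither $\Mbar$ nor $N$ depends on~$\eta$.

Take a tower $x$ over $\pi^{-1}$ and a tower $y$ in $\mm_C$ over~$\eta$. Then $W/V$ is spanned by~$\Lambda(x)$, whose first component is non-zero, and by $\Lambda(\alpha x+y)-\alpha\Lambda(x)=(0,\lambda(y))$. By Lemma~\ref{flat}(d) we have $\lambda(y)\in V$ exactly when $\eta$ is a torsion point, and the only torsion point in $\mm_K$ is zero. So the closed subgroup $\Delta\cap\Hom_A(M,T)$ is open in an $F_\pp$-vector space of dimension $2$ if $\eta=0$, and of dimension $4$ for every $\eta\ne0$, however small.
\end{Ex}

\begin{thebibliography}{99}\small
\bibitem{An} G.~W.~Anderson, On Tate modules of formal $t$-modules. \emph{Internat. Math. Res. Notices} (1993), no.~2.
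\bibitem{BT} F.~Bruhat, J.~Tits, Groupes alg\'ebriques sur un corps local, Chapitre III. \emph{J. Fac. Sci. Univ. Tokyo} 34 (1987).
\bibitem{Ch} C.-L.~Chai, Local monodromy for deformations of one dimensional formal groups. \emph{J. Reine Angew. Math.} 524 (2000).
\bibitem{DA} M.~D'Addezio, Parabolicity conjecture of $F$-isocrystals. \emph{Ann. of Math.} 198 (2023).
\bibitem{De} P.~Deligne, Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique~$0$. In: \emph{Repr\'esentations des groupes r\'eductifs sur un corps local}, Hermann, 1984.
\bibitem{Gr} B.~H.~Gross, Ramification in $p$-adic Lie extensions. \emph{Ast\'erisque} 65 (1979).
\bibitem{Ig} J.~Igusa, On the algebraic theory of elliptic modular functions. \emph{J. Math. Soc. Japan} 20 (1968).
\bibitem{dJ} A.~J.~de Jong, Homomorphisms of Barsotti--Tate groups and crystals in positive characteristic. \emph{Invent. Math.} 134 (1998).
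\bibitem{Mo} M.~Mornev, Local monodromy of Drinfeld modules. arXiv:2305.17579.
\bibitem{MP} M.~Mornev, R.~Pink, Local Kummer theory for Drinfeld modules. arXiv:2402.08254.
\bibitem{Ph} T.~Phillips, Local monodromy of 1-dimensional $p$-divisible groups. arXiv:2102.08999.
\bibitem{P1} R.~Pink, The Mumford--Tate conjecture for Drinfeld-modules. \emph{Publ. RIMS} 33 (1997).
\bibitem{P2} R.~Pink, Compact subgroups of linear algebraic groups. \emph{J. Algebra} 206 (1998).
\bibitem{P3} R.~Pink, Kummer theory for Drinfeld modules. \emph{Algebra Number Theory} 10 (2016).
\bibitem{Ro} L.~H.~Rowen, Some results on the center of a ring with polynomial identity. \emph{Bull. Amer. Math. Soc.} 79 (1973).
\bibitem{SW} P.~Scholze, J.~Weinstein, Moduli of $p$-divisible groups. \emph{Cambridge J. Math.} 1 (2013).
\bibitem{Sen} S.~Sen, Lie algebras of Galois groups arising from Hodge--Tate modules. \emph{Ann. of Math.} 97 (1973).
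\bibitem{Se} J.-P.~Serre, Sur les groupes de Galois attach\'es aux groupes $p$-divisibles. In: \emph{Proc. Conf. Local Fields (Driebergen, 1966)}, Springer, 1967.
\bibitem{St} M.~Strauch, Galois actions on torsion points of universal one-dimensional formal modules. arXiv:0709.3542.
\bibitem{Ti} J.~Tits, Repr\'esentations lin\'eaires irr\'eductibles d'un groupe r\'eductif sur un corps quelconque. \emph{J. Reine Angew. Math.} 247 (1971).
\bibitem{Ts} N.~Tsuzuki, Minimal slope conjecture of $F$-isocrystals. \emph{Invent. Math.} 231 (2023).
\end{thebibliography}

\end{document}
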